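\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\trans}{\mathsf T}
\title{Graphs with maximum absolute relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_n$ be the eigenvalues of
simple random walk on a connected nonbipartite graph $G$ of order $n$.
The \emph{absolute relaxation time} of $G$ is
$\tau_*(G)=1/(1-\max\{\lambda_2,-\lambda_n\})$.

Aldous and Fill conjectured the asymptotic maximum of
$1/(1-\lambda_2)$ over all graphs and over regular graphs, and both
conjectures have been proved. We solve the two corresponding problems
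for $\tau_*$. For all sufficiently large $n$:
\begin{enumerate}
\item The maximum over all graphs is
$\frac2{27}n^3-\frac{11}{54}n^2+O(n)$. It is attained by a unique graph,
in which a path joins a complete bipartite graph to a triangle.
\item The maximum over regular graphs is $3(n-2)^2/\pi^2+O(1)$ for even
$n$, attained only by a capped ladder, and $1/(1-\cos(\pi/n))$ for odd
$n$, attained only by the cycle.
\end{enumerate}
We also show that, for $3\le d=o(n)$ and $nd$ even, the smallest possible
adjacency eigenvalue of a connected nonbipartite $d$-regular graph of
order $n$ is $-d+(1+o(1))(d-2)\pi^2/n^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and simple. The adjacency matrix of $G$
is $A(G)$, and the degree of a vertex $v$ is $d_v$. We use $K_m$,
$K_{s,t}$ and $C_m$ for complete graphs, complete bipartite graphs and
cycles. If $G$ is connected and has order $n\ge2$, the transition matrix
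of simple random walk on $G$ has eigenvalues
\[
 1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_n\ge-1,
\]
and $\lambda_n=-1$ exactly when $G$ is bipartite. Call a graph
\emph{admissible} if it is connected and nonbipartite. On an admissible
graph the walk converges to equilibrium at the geometric rate
$\lambda_*:=\max\{\lambda_2,-\lambda_n\}$. The \emph{absolute relaxation
time} is
\[
 \tau_*(G):=\frac1{1-\lambda_*};
\]
in \cite[Chapter~12]{LP} it is simply called the relaxation time. We ask
on which graphs the convergence is slowest.
\begin{quote}
\textbf{Problem.} Determine the maximum of $\tau_*(G)$, and the graphs
attaining it, over all admissible graphs of order $n$ and over all
regular admissible graphs of order $n$.
\end{quote}

Put $\gamma(G):=1+\lambda_n$. For a $d$-regular graph put
$\mu(G):=d\gamma(G)$, so that $-d+\mu(G)$ is the least eigenvalue of
$A(G)$. Let $\mu(n,d)$ be the minimum of $\mu(G)$ over admissible
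$d$-regular graphs of order $n$, and let $\nu_n:=2-2\cos(\pi/n)$.
Implicit constants are absolute, and uniqueness is meant up to
isomorphism.

\subsection{Background}
Let $G$ be admissible, with maximum degree $\Delta$. Landau and
Odlyzko~\cite{LO} proved that
$\tau_*(G)\le(\operatorname{diam}G+1)n\Delta$. For regular $G$, a theorem
of Alon and Sudakov~\cite{AS} gives
$\mu(G)\ge1/[(\operatorname{diam}G+1)n]$. Wei~\cite{Wei}, adapting a
method of Lyons and Oveis Gharan~\cite{LOG}, obtained
$1/\gamma(G)\le(\operatorname{diam}G+1)\sum_vd_v$. These estimates give
the correct orders of magnitude, $n^3$ in general and $n^2$ for regular
graphs.

For $\lambda_2$, the leading constants were conjectured by Aldous and
Fill~\cite[Chapter~6]{AF} and are now known.

\begin{theorem}[Aksoy, Chung, Tait and Tobin~\cite{ACTT}]\label{thm:actt}
The maximum of $1/(1-\lambda_2)$ over connected graphs of order $n$ is
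$(1+o(1))n^3/54$.
\end{theorem}

\begin{theorem}[Zhu~\cite{Zhu}; Abdi and Ghorbani~\cite{AG1}]\label{thm:af}
Every connected regular graph of order $n$ satisfies
$1/(1-\lambda_2)\le(1+o(1))\,3n^2/(2\pi^2)$.
\end{theorem}

We use Theorem~\ref{thm:af} only in degrees three and four, where it was
proved earlier in~\cite{AGI} and~\cite{AGq}. For fixed $d\ge3$, the
minimum algebraic connectivity of a connected $d$-regular graph is
$(c_d+o(1))\pi^2/n^2$, where $c_d=d-1$ for odd $d$ and $c_d=2(d-2)$ for
even $d$; see~\cite{Zhu,AG1,AG2}.

Results on $\lambda_2$ yield bounds on $\lambda_n$ when they are applied
to the bipartite double cover $G\times K_2$. The statements above give
\[
 \tau_*(G)\le\Bigl(\frac4{27}+o(1)\Bigr)n^3,\qquad
 \tau_*(G)\le\Bigl(\frac6{\pi^2}+o(1)\Bigr)n^2,\qquad
 \mu(n,d)\ge\Bigl(\frac{c_d}4-o(1)\Bigr)\frac{\pi^2}{n^2},
\]
the second for regular graphs. As we shall see, each of these loses a
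factor of at least two. Liu and Xue~\cite{LX} determined the cubic
bipartite graphs of minimum algebraic connectivity, and their theorem
gives the sharp bound $\mu(n,3)\ge(1-o(1))\pi^2/n^2$ in the same way. To
our knowledge, neither leading constant in the Problem was known, nor
was the leading constant of $\mu(n,d)$ for any $d\ge4$.

\subsection{Main results}
Let $L(s,t,\ell)$ consist of $K_{s,t}$, a path $u_0u_1\cdots u_\ell$ and a
triangle, where $u_0$ is identified with a vertex in the part of size $s$
and $u_\ell$ with a vertex of the triangle. Its order is $s+t+\ell+2$.
Put
\[
 L_n:=L\Bigl(\Bigl\lfloor\frac n3\Bigr\rfloor,
 \Bigl\lfloor\frac{n-1}3\Bigr\rfloor,
 \Bigl\lfloor\frac{n-2}3\Bigr\rfloor\Bigr).
\]

\begin{theorem}\label{thm:all}
For all sufficiently large $n$, the graph $L_n$ is the unique admissible
graph of order $n$ with maximum absolute relaxation time, and
\[
 \tau_*(L_n)=\frac1{\gamma(L_n)}=\frac2{27}n^3-\frac{11}{54}n^2+O(n).
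\]
\end{theorem}

For $n=2m\ge10$, let $X_n$ be the cubic graph with vertices $v_i,v_i'$,
$1\le i\le m$, and the following edges:
\begin{itemize}
\item $v_iv_j'$ for $i,j\le3$, except $v_3v_3'$;
\item $v_iv_{i+1}'$ and $v_i'v_{i+1}$ for $3\le i\le m-2$, and $v_iv_i'$
for $4\le i\le m-2$;
\item all pairs in $\{v_{m-1},v_{m-1}',v_m,v_m'\}$, except
$v_{m-1}v_{m-1}'$.
\end{itemize}
Thus $X_n$ is a ladder capped by $K_{3,3}-e$ at one end and by $K_4-e$ at
the other.

\begin{theorem}\label{thm:regular}
For all sufficiently large $n$, the unique regular admissible graph of
order $n$ with maximum absolute relaxation time is $X_n$ if $n$ is even
and $C_n$ if $n$ is odd. The maxima are
\[
 \tau_*(X_n)=\frac{3(n-2)^2}{\pi^2}+O(1),\qquad
 \tau_*(C_n)=\frac2{\nu_n}=\frac{2n^2}{\pi^2}+O(1).
\]
\end{theorem}

Our third result treats each degree separately.

\begin{theorem}\label{thm:degree}
If $d\ge3$, $n>5d$ and $nd$ is even, then
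\[
 \frac{(d-2)\nu_n}{1+4\pi d/n}\le\mu(n,d)\le\frac{(d-2)\pi^2}{(n-5d)^2}.
\]
Moreover, for every even $n\ge10$, the only graph attaining $\mu(n,3)$
is $X_n$.
\end{theorem}

The lower bound also holds for the algebraic connectivity of every
connected $d$-regular bipartite graph of order $2n$, which extends the
asymptotic bound of~\cite{LX} to all degrees. Theorem~\ref{thm:degree}
shows that quartic graphs tie with the odd cycle to leading order, so the
odd case of Theorem~\ref{thm:regular} depends on a second-order estimate.

Section~\ref{sec:cuts} derives a system of cut inequalities for regular
graphs. Section~\ref{sec:lower} turns it into lower bounds on $\mu(G)$,
with refinements for large degree, degree four and degree three.
Section~\ref{sec:structure} finds the shape of a graph minimizing
$\gamma(G)$ when the degrees are unrestricted. In
Section~\ref{sec:finish} we evaluate the extremal constructions and prove
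the three theorems.

\section{Reduction to a path}\label{sec:cuts}
Our goal here is the inequality~\eqref{eq:flux} and its
consequence~\eqref{eq:block}. We order vertices by an eigenvector, count
the edges crossing pairs of cuts, and group the cuts into short
intervals, as is done in~\cite{Zhu,AG1,FKC}. For the least eigenvalue we
need two orderings, one for the rows of the adjacency matrix and one for
its columns. The resulting cut matrix is not symmetric, and
Lemma~\ref{lem:flux} allows us to replace it by a symmetric one.

Let $d\ge3$, and let $M$ be an $n\times n$ zero-one matrix with all row
and column sums equal to $d$. Assume that the bipartite graph with
biadjacency matrix $M$ is connected. Let $a,b\in\mathbb R^n$ be nonzero
vectors, each with coordinate sum zero, such that
\[
 Mb=\sigma a,\qquad M^\trans a=\sigma b,
\]
and put $\mu:=d-\sigma$. Permute the rows and the columns independently
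so that $a$ and $b$ are nonincreasing. Define
\[
 z:=a+b,\qquad y_i:=z_i-z_{i+1}\ge0\quad(1\le i<n),\qquad
 Z_i:=z_1+\cdots+z_i\quad(0\le i\le n).
\]
Then $Z_0=Z_n=0$ and $y_i=2Z_i-Z_{i-1}-Z_{i+1}$. As $z$ is not constant,
$Z$ is concave and positive on $\{1,\ldots,n-1\}$. We scale $a$ and $b$
by a common factor so that $\max_iZ_i=1$.

\subsection{The cut matrix}
For $0\le i,j\le n$, let $M[i,j]$ be the number of ones lying in the
first $i$ rows and the first $j$ columns, and put
\[
 N_{ij}:=d\min\{i,j\}-M[i,j],\qquad
 B_{ij}:=\min\{N_{ij},N_{ji}\},\qquad k_i:=N_{ii}.
\]
For $i\le j$, the number $N_{ij}$ counts the ones with row index at most
$i$ and column index greater than $j$. The number $N_{ji}$ is the same
count with rows and columns interchanged. Hence $B_{ij}\ge0$ and
$k_0=k_n=0$, and connectivity gives $k_i\ge1$ for $0<i<n$. We regard $B$
as a symmetric matrix indexed by $1,\ldots,n-1$.

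\begin{lemma}\label{lem:flux}
For $1\le i<n$,
\begin{equation}\label{eq:flux}
 (By)_i\le\mu Z_i.
\end{equation}
In particular, $\mu>0$ and $y_i\le\mu/k_i$.
\end{lemma}
\begin{proof}
Put $\alpha_j:=a_j-a_{j+1}$ and $\beta_j:=b_j-b_{j+1}$. Summation by
parts gives
\[
 \sum_{p\le i}(Mb)_p=\sum_{j<n}M[i,j]\beta_j+di\,b_n,\qquad
 \sum_{p\le i}db_p=\sum_{j<n}d\min\{i,j\}\beta_j+di\,b_n.
\]
Thus $\sum_{p\le i}(db_p-\sigma a_p)=\sum_jN_{ij}\beta_j$. The same
computation for $M^\trans$ gives
$\sum_{p\le i}(da_p-\sigma b_p)=\sum_jN_{ji}\alpha_j$. Adding the two
identities and using $\alpha_j,\beta_j\ge0$, we get
\[
 \mu Z_i=\sum_j(N_{ij}\beta_j+N_{ji}\alpha_j)\ge\sum_jB_{ij}y_j.\qedhere
\]
\end{proof}

The next count is the analogue for two orderings of an inequality of Abdi
and Ghorbani~\cite[Section~3]{AG1}.

\begin{lemma}\label{lem:count}
Let $1\le s\le t$. Each of the inequalities
\begin{equation}\label{eq:count}
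 B_{i+s,i+t}\ge s(d-t)-k_i,\qquad B_{i-s,i-t}\ge s(d-t)-k_i
\end{equation}
holds whenever its indices lie in $\{0,\ldots,n\}$. In particular,
\begin{equation}\label{eq:spacing}
 k_i+k_{i+t}\ge t(d-t).
\end{equation}
\end{lemma}
\begin{proof}
Rows $i+1,\ldots,i+s$ contain $sd$ ones. At most $k_i$ of these lie in
the first $i$ columns, and at most $st$ lie in the next $t$ columns. The
others are counted by $N_{i+s,i+t}$. Transposing gives the same bound for
$N_{i+t,i+s}$. Reversing both orderings proves the second inequality, and
\eqref{eq:spacing} is the case $s=t$.
\end{proof}

Now let $G$ be an admissible $d$-regular graph, so that $G\times K_2$ is
connected. Let $x$ be an eigenvector for the least eigenvalue of $A(G)$,
and label the vertices $v_1,\ldots,v_n$ so that $x_1\ge\cdots\ge x_n$.
The pair $x,-x$ satisfies our hypotheses for $A(G)$, with $\mu=\mu(G)$.
We order the rows as $v_1,\ldots,v_n$ and the columns as
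$v_n,\ldots,v_1$, so that
\begin{equation}\label{eq:anti}
 z_i=x_i-x_{n+1-i}=-z_{n+1-i}.
\end{equation}
This choice is understood whenever we speak of a regular graph $G$. Put
$S_i:=\{v_1,\ldots,v_i\}$ and $S_i':=\{v_{n+1-i},\ldots,v_n\}$. Since $G$
has no loops, the central cuts satisfy stronger bounds.

\begin{lemma}\label{lem:centre}
For an admissible $d$-regular graph, $k_i=k_{n-i}$ for all $i$. Moreover:
\begin{enumerate}
\item[(a)] if $t=n-2i\ge1$, then $2k_i\ge t(d+1-t)$;
\item[(b)] if $n=2m$, then $k_m\ge2$ and $B_{m-1,m}=B_{m,m+1}\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e(X,Y)$ count the ordered adjacent pairs in $X\times Y$. For
$i\le j$ we have
\[
 N_{ij}=e(S_i,S_{n-j}),\qquad N_{ji}=e(S_i',S_{n-j}'),
\]
and hence $k_i=k_{n-i}$. The $t$ middle rows contain $td$ ones, of which
at most $t(t-1)$ lie in the $t$ middle columns and at most $k_i+k_{n-i}$
lie elsewhere. This proves (a).

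If $n=2m$, then $e(S_m,S_m)=e(S_m',S_m')=k_m\ge1$. So each of $S_m$ and
$S_m'$ spans an edge, and $k_m\ge2$. These edges have an end in $S_{m-1}$
and in $S_{m-1}'$, respectively. Both entries in (b) equal
$\min\{e(S_{m-1},S_m),e(S_{m-1}',S_m')\}$, which is therefore positive.
\end{proof}

\subsection{The partition into blocks}
As in~\cite{AG1,FKC}, the length of a block depends on the size of its
first cut.

\begin{lemma}\label{lem:blocks}
The set $\{1,\ldots,n-1\}$ can be partitioned into intervals $J$ with
$|J|\le d$ and
\begin{equation}\label{eq:block}
 \sum_{i\in J}y_i\le\frac{\mu|J|}{d-2}\max_{i\in J}Z_i.
\end{equation}
\end{lemma}
\begin{proof}
Work from left to right, and let $i$ be the first index not yet covered.
The next interval starts at $i$ and has
\[
 |J|=\begin{cases}
 1,&k_i\ge d-2,\\
 d,&k_i=1\le d-3,\\
 d-1,&2\le k_i\le d-3.
 \end{cases}
\]
If $1\le n-i\le d-1$, then \eqref{eq:spacing} and $k_n=0$ give
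$k_i\ge d-1$. Thus $J$ never extends beyond $n-1$.

Put $Y:=\sum_{j\in J}y_j$ and $Q_J:=\sum_{j,j'\in J}B_{jj'}y_jy_{j'}$. By
\eqref{eq:flux}, $Q_J\le\mu Y\max_JZ$. It is therefore enough to prove
that $Q_J\ge(d-2)Y^2/|J|$. This is clear when $|J|=1$.

For real $u_1,\ldots,u_{d-1}$ with sum $T$, consider the form
\[
 F(u):=\sum_{s,t=1}^{d-1}\min\{s,t\}\bigl(d-\max\{s,t\}\bigr)u_su_t
 =\sum_{1\le p<q\le d}(u_p+\cdots+u_{q-1})^2.
\]
The pair $(1,d)$ contributes $T^2$. For $1<p<d$, the pairs $(1,p)$ and
$(p,d)$ together contribute at least $T^2/2$. Hence $F(u)\ge dT^2/2$. If
$d\ge4$ and $u_1=u_{d-1}=0$, then four pairs contribute $T^2$ each, and
every $p$ with $2<p<d-1$ contributes at least $T^2$ through its pairs with
$1,2,d-1,d$. In that case $F(u)\ge dT^2$.

If $|J|=d$, put $T:=y_{i+1}+\cdots+y_{i+d-1}$. By \eqref{eq:count} and
the Cauchy--Schwarz inequality,
\[
 Q_J\ge y_i^2+\Bigl(\frac d2-1\Bigr)T^2
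 \ge\frac{Y^2}{1+2/(d-2)}=\frac{d-2}dY^2.
\]
If $|J|=d-1$, then $d\ge5$. Put $k:=k_i$ and
$T:=y_{i+2}+\cdots+y_{i+d-2}$. Now \eqref{eq:count} gives
\[
 Q_J\ge ky_i^2+(d-1-k)y_{i+1}^2+(d-k)T^2.
\]
The Cauchy--Schwarz inequality again completes the proof, because
\[
 \frac1k+\frac1{d-1-k}+\frac1{d-k}
 \le\frac12+\frac1{d-3}+\frac13\le\frac{d-1}{d-2}.
\]
The last step is equivalent to $(d-2)(d-3)\ge6$.
\end{proof}

\section{Lower bounds on \texorpdfstring{$\mu(G)$}{mu(G)}}\label{sec:lower}
We keep the notation of Section~\ref{sec:cuts}. Put
$\varphi_i:=\sin(\pi i/n)$ and $H:=\sum_i\varphi_iZ_i\le n$. Since
$2\varphi_i-\varphi_{i-1}-\varphi_{i+1}=\nu_n\varphi_i$, summation by
parts gives
\begin{equation}\label{eq:sine}
 \sum_{i=1}^{n-1}\varphi_iy_i=\nu_nH.
\end{equation}

\begin{proposition}\label{prop:general}
We have $\mu\ge(d-2)\nu_n/(1+4\pi d/n)$.
\end{proposition}
\begin{proof}
Choose $j$ with $Z_j=1$. By concavity,
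$Z_i\ge\min\{i/j,(n-i)/(n-j)\}$. Summing by parts for this minorant, and
using $\sin\pi\xi\ge\pi\xi(1-\xi)$ on $[0,1]$, we obtain
\[
 \nu_nH\ge\frac{n\varphi_j}{j(n-j)}\ge\frac\pi n.
\]
As $\nu_n\le\pi^2/n^2$, it follows that $H\ge n/\pi$.

Take the partition in Lemma~\ref{lem:blocks}. For $i\in J$, the
difference $\max_J\varphi\,\max_JZ-\varphi_iZ_i$ is at most the sum of
the oscillations of $\varphi$ and $Z$ on $J$. Both sequences are unimodal
with values in $[0,1]$, so these oscillations add up to at most $4$ over
all $J$. By \eqref{eq:sine} and \eqref{eq:block},
\[
 \nu_nH\le\frac\mu{d-2}\sum_J|J|\max_J\varphi\,\max_JZ
 \le\frac\mu{d-2}(H+4d).
\]
Dividing by $H$ proves the result.
\end{proof}

If $M$ is the biadjacency matrix of a connected regular bipartite graph
and $\sigma$ is its second singular value, then $\mu$ is the algebraic
connectivity of that graph. This justifies the remark after
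Theorem~\ref{thm:degree}. When $d$ is comparable with $n$, we need a
different estimate.

\begin{lemma}\label{lem:large}
For all sufficiently large $n$ and all $d\ge5$, we have
$d/\mu\le0.18\,n^2$.
\end{lemma}
\begin{proof}
Put $\phi(\xi):=\xi(n-\xi)/n$ and choose $j$ with $Z_j=1$. Inverting the
second difference and applying Lemma~\ref{lem:flux}, we find
\[
 1=\sum_{i=1}^{n-1}\frac{\min\{i,j\}(n-\max\{i,j\})}n\,y_i
 \le\mu\sum_{i=1}^{n-1}\frac{\phi(i)}{k_i}.
\]
Let $\Sigma$ be the set of indices with $2k_i<d-1$. It contains $0$ and
$n$, and by \eqref{eq:spacing} its elements are at least $d$ apart. The
trapezoidal rule with nodes $\Sigma$ underestimates the integral of the
concave function $\phi$. Hence
$d\sum_{i\in\Sigma}\phi(i)\le\int_0^n\phi=n^2/6$.

Divide $\{1,\ldots,n-1\}$ into $O(n/d)$ intervals, each with at most
$d/2$ elements. In one such interval let $i_0$ minimize $k_i$. Then
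\eqref{eq:spacing} gives $k_i\ge|i-i_0|d/4$ throughout the interval.
Also, $1/k_{i_0}\le2/(d-1)$ unless $i_0\in\Sigma$. The sum of $1/k_i$ over
the indices of the interval outside $\Sigma$ is therefore
$O(d^{-1}\log d)$. Since $\phi\le n/4$, we conclude that
\[
 \frac d\mu\le\Bigl(\frac16+O\Bigl(\frac{\log d}d\Bigr)\Bigr)n^2.
\]
This proves the lemma for $d$ at least some absolute constant $d_0$. For
$5\le d<d_0$, Proposition~\ref{prop:general} gives
$d/\mu\le(5/(3\pi^2)+o(1))n^2$, and $5/(3\pi^2)<0.17$.
\end{proof}

In degree four we must determine the sign of a term of order $n^{-3}$.
Fan, Kang and Chen~\cite{FKC} obtained a gain of this order from a single
strict local inequality, in their work on the spectral radius of
nonregular graphs. Here the strict inequality occurs at a central cut.

\begin{lemma}\label{lem:quartic}
If $n$ is odd and sufficiently large, then every connected $4$-regular
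graph $G$ of order $n$ satisfies $\mu(G)>2\nu_n$.
\end{lemma}
\begin{proof}
The graph $G$ is admissible, since its order $n=2m+1$ is odd. Suppose that
$\mu\le2\nu_n$. Call $i$ a \emph{link} if $k_i=1$. By
Lemma~\ref{lem:count}, a link satisfies $4\le i\le n-4$ and
\[
 k_{i\pm1}\ge2,\qquad k_{i\pm2}\ge3,\qquad k_{i\pm3}\ge2,\qquad
 B_{i+1,i+2}\ge1,\qquad B_{i-1,i-2}\ge1.
\]
In particular, links are at least four apart. Let $c_j\in\{0,1,2\}$ be the
number of links at distance two from $j$, and define
\[
 w_j:=\begin{cases}
 \varphi_j,&j\text{ is a link},\\
 (2-c_j)\varphi_j/4,&\text{otherwise}.
 \end{cases}
\]
If $j$ is a link or is next to one, then $c_j=0$. We claim that
\begin{equation}\label{eq:cover}
 (Bw)_j\ge\varphi_j\cos(\pi/n)\qquad(1\le j<n).
\end{equation}
If $c_j=0$, then $k_jw_j\ge\varphi_j$. If $c_j=1$, let $j'$ be the index
between $j$ and the link. Concavity gives $\varphi_{j'}\ge\varphi_j/2$, so
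$(Bw)_j\ge3\varphi_j/4+\varphi_{j'}/2\ge\varphi_j$. If $c_j=2$, then
$(Bw)_j\ge(\varphi_{j-1}+\varphi_{j+1})/2=\varphi_j\cos(\pi/n)$.

By Lemma~\ref{lem:centre}(a), $k_m=k_{m+1}\ge2$ and
$k_{m-1}=k_{m+2}\ge3$. Put $j_*:=m$ if $m-2$ is a link, and $j_*:=m-1$
otherwise. In both cases $k_{j_*}\ge3$, $c_{j_*}\le1$, and $j_*$ is not
next to a link. Thus $w_{j_*}$ was used above only in the inequality for
$j=j_*$. Let $w'$ be obtained from $w$ by decreasing $w_{j_*}$ by $1/20$.
Since $\varphi=1-o(1)$ near $j_*$, we have $w'\ge0$ and
$(Bw')_{j_*}\ge\frac54-\frac3{20}-o(1)>1$. Hence $w'$ also satisfies
\eqref{eq:cover}.

Put $h_i:=\varphi_iZ_i$. By \eqref{eq:sine}, \eqref{eq:cover}, the
symmetry of $B$ and \eqref{eq:flux},
\[
 \nu_nH\cos(\pi/n)\le\sum_iw_i'(By)_i\le2\nu_n\sum_iw_i'Z_i.
\]
Substituting the definition of $w'$, we get
\begin{equation}\label{eq:quartic}
 H\cos(\pi/n)\le H+\sum_{i\text{ a link}}
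 \Bigl(h_i-\frac{h_{i-2}+h_{i+2}}2\Bigr)-\frac{Z_{j_*}}{10}.
\end{equation}
Now $y_i\le\mu=O(n^{-2})$, and $|z_i|\le\sum_jy_j=O(n^{-1})$ because $z$
changes sign. So $Z$, like $\varphi$, has first differences $O(n^{-1})$
and second differences $O(n^{-2})$. The same holds for $h$, and the sum in
\eqref{eq:quartic} is $O(n^{-1})$. Also $H(1-\cos(\pi/n))=O(n^{-1})$. It
follows that $Z_{j_*}=O(n^{-1})$, whereas concavity gives
$Z_{j_*}\ge j_*/n\ge1/3$. This is a contradiction.
\end{proof}

In degree three the comparison is exact.

\begin{proposition}\label{prop:cubic}
Let $n=2m\ge10$. Every admissible cubic graph $G$ of order $n$ satisfies
$\mu(G)\ge\mu(X_n)$, with equality only if $G\cong X_n$. Furthermore,
$\mu(X_n)=\pi^2/(n-2)^2+O(n^{-4})$.
\end{proposition}
\begin{proof}
Form a graph $\Gamma$ from the path $1,2,\ldots,n$ by deleting the edge
$\{m,m+1\}$ and adding
\[
 \{1,3\},\qquad\{m-1,m+1\},\qquad\{m,m+2\},\qquad\{n-2,n\}.
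\]
Its Laplacian matrix $Q$ commutes with the permutation matrix $\Pi$ of
$i\mapsto n+1-i$. Let $\eta>0$ be the least eigenvalue of $Q$ on the
subspace $\{u:\Pi u=-u\}$. With $v_i'=v_{n+1-i}$, the definition of $X_n$
reads $A(X_n)=(3I-Q)\Pi$. Thus $-3+\eta$ is an eigenvalue of $A(X_n)$, and
$\mu(X_n)\le\eta$.

Let $B^\circ_{ij}$ count the edges $\{p,q\}$ of $\Gamma$ with
$p\le\min\{i,j\}$ and $q>\max\{i,j\}$, so that
$z^\trans Qz=y^\trans B^\circ y$. The diagonal entries of $B^\circ$ equal
$2$ at $1,2,m-1,m,m+1,n-2,n-1$ and equal $1$ elsewhere. Above the
diagonal, the only nonzero entries are ones at $(1,2)$, $(m-1,m)$,
$(m,m+1)$ and $(n-2,n-1)$. Lemma~\ref{lem:count} with $i\in\{0,n\}$ and
Lemma~\ref{lem:centre} show that $B\ge B^\circ$ entrywise. By
\eqref{eq:flux} and \eqref{eq:anti},
\[
 \mu(G)\|z\|^2=\mu(G)\sum_iy_iZ_i\ge y^\trans By\ge y^\trans B^\circ y
 =z^\trans Qz\ge\eta\|z\|^2.
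\]
Hence $\mu(G)\ge\eta$, and in particular $\mu(X_n)=\eta$.

Suppose that $\mu(G)=\eta$. Then $Qz=\eta z$. For $3\le i\le m-2$, summing
the first $i$ coordinates of this equation gives $y_i=\eta Z_i>0$, and so
$k_i=1$. This means that exactly $3i-1$ edges join $S_i$ to $S_i'$. Each of
these two sets therefore meets exactly one further edge, which leaves
$S_i\cup S_i'$. For $i=3$ we obtain $K_{3,3}-e$. For $3\le i<m-2$, the
passage from $i$ to $i+1$ adds three edges. They can only be the two
leaving edges, ending at $v_{i+1}'$ and $v_{i+1}$, together with
$v_{i+1}v_{i+1}'$. Finally, the four vertices outside
$S_{m-2}\cup S_{m-2}'$ span $(12-2)/2=5$ edges. Thus $G\cong X_n$.

It remains to estimate $\eta$. On the subspace $\Pi u=-u$, the coordinate
$u_m$ splits off with eigenvalue $2$. On $u_1,\ldots,u_{m-1}$, the matrix
$Q$ acts as an irreducible matrix with nonpositive off-diagonal entries,
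so a positive eigenvector belongs to its least eigenvalue. Put
$\eta':=2-2\cos\theta$ and
\[
 u_p:=\sin\bigl((m-\tfrac12-p)\theta\bigr)\quad(3\le p\le m-1),\qquad
 u_1=u_2:=\frac{u_3}{1-\eta'}.
\]
The eigenvalue equations for $\eta'$ hold at every $p\ne3$. The remaining
equation is $u_3-u_4=\eta'(u_1+u_2+u_3)$, that is,
\[
 \sin\theta\,\cot\bigl((m-\tfrac72)\theta\bigr)
 =\eta'\Bigl(\frac{3-\eta'}{1-\eta'}-\frac12\Bigr)
 =\frac52\theta^2+O(\theta^4).
\]
For large $n$ it has a root with $0<(m-\frac72)\theta<\pi/2$, by
continuity. At this root $u$ is positive, so $\eta=\eta'$. Moreover,
$(m-\frac72)\theta=\frac\pi2-\frac52\theta+O(\theta^3)$. Hence
$\theta=\pi/(n-2)+O(n^{-4})$, and the estimate follows.
\end{proof}

\section{The structure of graphs minimizing
\texorpdfstring{$\gamma(G)$}{gamma(G)}}\label{sec:structure}
In this section $n$ is large, $G$ minimizes $\gamma$ among all admissible
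graphs of order $n$, and $\gamma:=\gamma(G)$. We show that
$G\cong L(s,t,\ell)$ with $s,t,\ell\sim n/3$.

For a graph $G'$ and a function $g$ on its vertices, put
\[
 \cE(G',g):=\sum_{uv\in E(G')}(g_u+g_v)^2,\qquad
 \cM(G',g):=\sum_{uv\in E(G')}(g_u^2+g_v^2).
\]
If $G'$ is connected, then $\gamma(G')$ is the minimum of $\cE/\cM$ over
$g\ne0$. On $L(s,t,\ell)$, let $g$ equal $1$ and $-1$ on the two parts of
$K_{s,t}$, let it alternate in sign along the path with absolute value
decreasing linearly to zero, and let it vanish on the triangle. This gives
$\gamma(L(s,t,\ell))\le1/(2st\ell)$, and hence
\begin{equation}\label{eq:crude}
 \gamma\le\bigl(\tfrac{27}2+o(1)\bigr)n^{-3}.
\end{equation}
Let $f$ be an eigenvector of the walk on $G$ for $\lambda_n$, with
$\max_v|f_v|=1$, and put $W:=\cE-\gamma\cM$. By the choice of $G$,
\begin{equation}\label{eq:extremal}
 W(G',g)\ge0=W(G,f)
\end{equation}
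for every admissible $G'$ of order $n$ and every $g$. From now on, $\cE$
and $\cM$ without arguments refer to $(G,f)$.

Put $\varepsilon_v:=1$ if $f_v\ge0$ and $\varepsilon_v:=-1$ otherwise. For
a vertex set $X$, write $X^\pm:=\{v\in X:\varepsilon_v=\pm1\}$. Call an
edge $uv$ \emph{bad} if $\varepsilon_u=\varepsilon_v$. There is a bad
edge, since $G$ is not bipartite. Order the vertices by nonincreasing
$|f_v|$.

\begin{lemma}\label{lem:signed}
If $S$ is an initial segment of this ordering, then the sum of
$|f_u+f_v|$ over the edges leaving $S$ is at most $14/n$. Every bad edge
$uv$ satisfies $|f_u|+|f_v|\le14/n$.
\end{lemma}
\begin{proof}
Sum the equations $\sum_{u\sim v}\varepsilon_v(f_u+f_v)=\gamma d_v|f_v|$
over $v\in S$. An edge inside $S$ contributes zero unless it is bad, in
which case its contribution is nonnegative. An edge leaving $S$ contributes
$|f_u+f_v|$. The total is at most $\gamma n^2\le14/n$. Every edge leaves
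some initial segment, which gives the second assertion.
\end{proof}

Let $D$ be the set of vertices of degree at least $n/10$. The next proof
begins with the usual shortest-path estimate (compare~\cite{LO,ACTT}) and
ends with Zykov's symmetrization~\cite{Zykov}.

\begin{lemma}\label{lem:core}
We have $\gamma\sim27/(2n^3)$ and $\cE\sim3/n$. Moreover:
\begin{enumerate}
\item[(a)] $G[D]$ is complete bipartite with parts $D^+$ and $D^-$, each
of size $(1/3+o(1))n$, and $|f_v|=1-o(1)$ uniformly for $v\in D$;
\item[(b)] no proper induced subgraph of $G$ containing $D$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a shortest path from a vertex with $|f_v|=1$ to an end of a bad
edge. Let $k$ be its length, and let $\cE_P$ be the contribution of its
edges to $\cE$. Lemma~\ref{lem:signed} and the Cauchy--Schwarz inequality
give $\cE_P\ge(1-o(1))/k$. Every vertex has at most three neighbours on
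$P$, so only $O(n)$ edges meet $P$. The bad edges contribute $O(1)$ to
$\cM$ in total. Put $U:=V(G)\setminus V(P)$, and let $e$ be the number of
edges between $U^+$ and $U^-$. Then
\[
 \cM\le2e+O(n),\qquad e\le|U^+||U^-|\le(n-k)^2/4.
\]
Consequently,
\[
 \frac1\gamma=\frac\cM\cE\le\frac\cM{\cE_P}
 \le(1+o(1))\frac{k(n-k)^2}2+O(n^2)\le\Bigl(\frac2{27}+o(1)\Bigr)n^3.
\]
By \eqref{eq:crude}, all these inequalities are asymptotic equalities.
Therefore
\[
 \gamma\sim\frac{27}{2n^3},\qquad k\sim|U^+|\sim|U^-|\sim\frac n3,\qquad
 \cM\sim2e\sim\frac{2n^2}9,\qquad\cE\sim\cE_P\sim\frac3n.
\]

Only $o(n^2)$ pairs in $U^+\times U^-$ are nonadjacent, so
$|U\setminus D|=o(n)$. Since $O(n)$ edges meet $P$, also
$|D\setminus U|=O(1)$. It follows that $|D^\pm|\sim n/3$, that only
$o(n^2)$ pairs in $D^+\times D^-$ are nonadjacent, and that $G[D]$ has
minimum degree at least $n/11$.

We claim that, for an absolute constant $c>0$, every $X\subseteq D$ with
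$|X|\le|D|/2$ sends at least $cn|X|$ edges to $D\setminus X$. For
$|X|\le n/22$ this follows from the minimum degree. For larger $X$, write
$|X^\pm|=\xi_\pm|D^\pm|$, so that $\xi_++\xi_-\le1+o(1)$. The number of
pairs of opposite sign between $X$ and $D\setminus X$ is
\[
 (\xi_++\xi_--2\xi_+\xi_-)|D^+||D^-|
 \ge\bigl(\tfrac12-o(1)\bigr)(\xi_++\xi_-)|D^+||D^-|
 =\bigl(\tfrac16-o(1)\bigr)n|X|.
\]
All but $o(n^2)$ of them are edges, which proves the claim.

By the claim and Lemma~\ref{lem:signed}, the values of $|f|$ at the $i$th
and $(i+1)$st vertices of $D$ in the ordering differ by at most
$14/(cn^2\min\{i,|D|-i\})$. Thus $|f|$ varies by $O(n^{-2}\log n)$ on $D$.
Since $\cM\sim2e$, some edge inside $D$ has $f_u^2+f_v^2=2-o(1)$, and so
$|f|=1-o(1)$ on $D$. In particular, no bad edge meets $D$. For $u\in D^+$
and $v\in D^-$ we have
\[
 (f_u+f_v)^2=O(n^{-4}\log^2n)<\gamma(f_u^2+f_v^2).
\]
If $uv$ were not an edge, adding it would contradict
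\eqref{eq:extremal}. This proves (a).

Suppose that (b) fails for $G[X]$, and choose $v$ at maximum distance from
$X$. Then $v\notin D$ and $G-v$ is admissible. Let $W_u$ be the
contribution to $W(G,f)$ of the edges at a vertex $u$. We have
$W_v\ge-2\gamma d_v\ge-3n^{-2}$, while
\[
 \sum_{u\in U}W_u\le2(\cE-\cE_P)-2\gamma(\cM-O(n))=-\frac{6-o(1)}n.
\]
Hence some $u\in U\setminus\{v\}$ has $W_u\le-(9-o(1))n^{-2}$. Add to
$G-v$ a new vertex with value $f_u$, adjacent to the neighbours of $u$ in
$G-v$. The resulting graph is admissible of order $n$, and its value of
$W$ is at most $-W_v+W_u+2\gamma<0$. This contradicts
\eqref{eq:extremal}.
\end{proof}

\begin{proposition}\label{prop:shape}
We have $G\cong L(s,t,\ell)$ for some $s,t,\ell$, each equal to
$(1/3+o(1))n$.
\end{proposition}
\begin{proof}
Call the distance of a vertex from $D$ its \emph{depth}. A path of length
$k$ from $D$ to an end of a bad edge contributes at least $(1-o(1))/k$ to
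$\cE$. As $\cE\sim3/n$, some vertex has depth at least $(1/3-o(1))n$.

Give each vertex outside $D$ a parent, namely a neighbour of smaller
depth. Extend the proper two-colouring of $G[D]$ by colouring each vertex
differently from its parent. Some edge $pq$ is monochromatic. The set $D$
and the ancestral paths of $p$ and $q$ together induce an admissible
graph, so they cover $V(G)$ by Lemma~\ref{lem:core}(b). The depths of $p$
and $q$ differ by at most one. Hence both paths have length at least
$(1/3-o(1))n$. As $|V(G)\setminus D|\sim n/3$, they share a path
$u_0u_1\cdots u_\ell$ with $u_0\in D$ and $\ell\sim n/3$. Since $p$ and
$q$ have the same colour, their depths are equal. After $u_\ell$, the two
paths therefore continue as disjoint paths $p_1\cdots p_r$ and
$q_1\cdots q_r$, where $p_r=p$, $q_r=q$ and $r\ge1$.

Any edge not yet accounted for either joins $u_1$ to $D$ or is one of
$p_iq_i$, $p_iq_{i+1}$, $q_ip_{i+1}$ with $i<r$. In the last three cases,
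respectively, $G-q_r$, $G-q_i$ or $G-p_i$ would be admissible, contrary to
Lemma~\ref{lem:core}(b). So $u_\ell$ and the vertices $p_i,q_i$ induce a
cycle $C$ of length $2r+1$. It remains to prove that $r=1$ and that $u_1$
has only one neighbour in $D$.

Let $\cE_C$ be the contribution of the edges of $C$ to $\cE$. For
$v\in V(C)$, the number $2f_v$ is an alternating sum of the numbers
$f_u+f_{u'}$ over the edges $uu'$ of $C$. Hence
\begin{equation}\label{eq:cycle}
 4f_v^2\le(2r+1)\cE_C\qquad(v\in V(C)).
\end{equation}
If $f$ vanished on $C$, the eigenvalue equations at $u_\ell,\ldots,u_2$
would give $f_{u_1}=0$, contrary to Lemmas~\ref{lem:signed}
and~\ref{lem:core}(a). Thus $\cE_C>0$. By \eqref{eq:cycle}, the edges of
$C$ contribute at least $(1-\gamma(2r+1)^2/2)\cE_C=(1-o(1))\cE_C$ to
$W(G,f)$. Suppose that $r\ge2$. Replace $C$ by a path of length $2r-2$ from
$u_\ell$ to a triangle. Let the function alternate in sign along this path,
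with absolute value decreasing linearly from $|f_{u_\ell}|$ to zero, and
let it vanish on the triangle. The new edges contribute at most
\[
 \frac{f_{u_\ell}^2}{2r-2}\le\frac{2r+1}{8(r-1)}\cE_C\le\frac58\cE_C
\]
to $W$. This contradicts \eqref{eq:extremal}, so $r=1$.

Suppose finally that $u_1$ has $j\ge2$ neighbours in $D$; note that
$j<n/10$. Keep only the edge to a neighbour $u\in D$ minimizing
$\xi:=|f_u+f_{u_1}|$, and replace $f_v$ by $f_v+\varepsilon_v/n$ for all
$v\in D$. The contribution to $W$ of the edges inside $D$ decreases by
$(4+o(1))\gamma|D^+||D^-|/n=(6+o(1))n^{-2}$. The contribution of the edges
between $u_1$ and $D$ increases by at most
\[
 (\xi+1/n)^2-2\xi^2+2\gamma j\le2n^{-2}+3n^{-2}.
\]
Again \eqref{eq:extremal} fails. Hence $j=1$.
\end{proof}

\section{Proofs of the main results}\label{sec:finish}
We first match Proposition~\ref{prop:general} by a construction and deduce
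the two theorems on regular graphs. We then optimize the parameters in
Proposition~\ref{prop:shape}.

\subsection{Regular graphs}
\begin{lemma}\label{lem:construction}
If $d\ge3$, $n>5d$ and $nd$ is even, then
$\mu(n,d)\le(d-2)\pi^2/(n-5d)^2$.
\end{lemma}
\begin{proof}
Write $n=2d(r+1)+s$ with $d+1\le s\le3d$. Then $2dr\ge n-5d>0$, and $sd$
is even. Choose a $2$-connected $d$-regular graph $F$ of order $s$
containing a triangle. For $d\ge4$, take the circulant graph with
differences $\pm1,\ldots,\pm\lfloor d/2\rfloor$, together with $s/2$ if $d$
is odd. For $d=3$, replace at most two vertices of $K_4$ by triangles. Let
$e$ be an edge of $F$ outside one fixed triangle.

Let $Y_0$ be a copy of $K_d$ with a marked vertex $v_0$. For
$1\le j\le r$, let $Y_j$ be a copy of $K_d$ with an edge $u_jv_j$ removed.
Join these graphs by the edges $v_{j-1}u_j$ to form a graph $Y$. Take two
vertices $p,p'$ for each $p\in V(Y)$, the edges $pq'$ and $p'q$ for each
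$pq\in E(Y)$, and the edges $pp'$ for all $p\ne v_0$. All degrees are now
$d$, except that $v_r$ and $v_r'$ have degree $d-1$. Match these two
vertices to the ends of $e$ in $F-e$. The resulting graph $G$ is
admissible, is $d$-regular, and has order $n$.

Put $c_j:=\cos(j\pi/(2r))$ and $\delta_j:=c_{j-1}-c_j\ge0$. Define $g$ on
$V(Y)$ to equal $1$ on $Y_0$. On $Y_j$, let it equal $c_j$ at $v_j$,
$c_j+2\delta_j/d$ at $u_j$, and $c_j+\delta_j/d$ elsewhere. Then
\[
 \sum_{pq\in E(Y)}(g_p-g_q)^2=\frac{d-2}d\sum_{j=1}^r\delta_j^2
 \le\frac{(d-2)\pi^2}{8dr},\qquad
 \|g\|^2\ge d\sum_{j=0}^rc_j^2=\frac{d(r+1)}2.
\]
Set $f_p:=g_p$, $f_{p'}:=-g_p$, and $f:=0$ on $F$. Since $c_r=0$,
\[
 \mu(G)\le\frac{\sum_{uv\in E(G)}(f_u+f_v)^2}{\|f\|^2}
 =\frac{\sum_{pq\in E(Y)}(g_p-g_q)^2}{\|g\|^2}
 \le\frac{(d-2)\pi^2}{(2dr)^2}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:degree}}]
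The two bounds are Proposition~\ref{prop:general} and
Lemma~\ref{lem:construction}. The assertion for cubic graphs is
Proposition~\ref{prop:cubic}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:regular}}]
Let $G$ be admissible and $d$-regular. If $d=2$, then $n$ is odd,
$G=C_n$ and $\tau_*(G)=2/\nu_n$. If $d\ge5$, apply Lemma~\ref{lem:large}
to $A(G)$ and its second singular value $\sigma=d\lambda_*$. This gives
$\tau_*(G)\le0.18\,n^2$, and $0.18<2/\pi^2$.

For $d\in\{3,4\}$ we have
$\tau_*(G)=\max\{d/\mu(G),1/(1-\lambda_2)\}$, and the second term is at
most $(3/2+o(1))n^2/\pi^2$ by Theorem~\ref{thm:af}. If $n$ is odd, then
$d\ne3$, and Lemma~\ref{lem:quartic} gives $4/\mu(G)<2/\nu_n$ for $d=4$.
So $C_n$ is the unique maximizer. If $n$ is even, then
Proposition~\ref{prop:general} gives $4/\mu(G)\le(2+o(1))n^2/\pi^2$ for
$d=4$. For $d=3$, Proposition~\ref{prop:cubic} gives
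\[
 \frac3{\mu(G)}\le\frac3{\mu(X_n)}=\frac{3(n-2)^2}{\pi^2}+O(1),
\]
with equality in the first step only for $X_n$. Hence $X_n$ is the unique
maximizer.
\end{proof}

\subsection{Graphs with unrestricted degrees}
For small $\theta>0$, define $\beta=\beta(\theta)\in(0,\pi/2)$ by
\[
 \sin\theta\cot\beta=2\cos\theta-\frac2{1+2\cos\theta},
\]
so that $\beta=\frac34\theta+O(\theta^3)$.

\begin{lemma}\label{lem:secular}
Let $s,t,\ell\sim n/3$, and put $R:=\ell+\frac34$. For large $n$ we have
$\gamma(L(s,t,\ell))=1-\cos\theta$, where $\theta$ is the least positive
root of
\begin{equation}\label{eq:secular}
 st\sin\theta\cos\theta\tan(\ell\theta+\beta)+s\sin^2\theta=1.
\end{equation}
Furthermore,
\begin{equation}\label{eq:expansion}
 \frac1{2\gamma(L(s,t,\ell))}=stR+\frac{R^2}3+s+\frac{R^3}{45st}+O(1).
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{eq:secular} tends to $0$ as $\theta\to0$, and to
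infinity as $\ell\theta+\beta$ approaches $\pi/2$. So the least positive
root satisfies $\ell\theta+\beta<\pi/2$ and $s\sin^2\theta<1$.

Define a positive function $x$ as follows. On the path, put
$x(u_j):=\sin((\ell-j)\theta+\beta)$. At the other two vertices of the
triangle, use the value $x(u_\ell)/(1+2\cos\theta)$. At the other vertices
in the part of size $s$, use $p:=x(u_0)/(1-s\sin^2\theta)$, and on the
part of size $t$ use $p\cos\theta$. Multiply each value by
$(-1)^{\operatorname{dist}(v,u_0)}$. The resulting function is an
eigenvector of the walk with eigenvalue $-\cos\theta$. Indeed, the equation
at $u_\ell$ is the definition of $\beta$, the equation at $u_0$ is
\eqref{eq:secular}, and the others are immediate.

Eigenvectors that change sign under the reflection of the triangle have
eigenvalue $-1/2$. On functions invariant under this reflection, the above
change of signs turns the negative of the transition matrix into an
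irreducible matrix with nonnegative off-diagonal entries. Since $x$ is
positive, the Perron--Frobenius theorem shows that
$\lambda_n=-\cos\theta$.

As $\tan\psi\ge\psi$ on $(0,\pi/2)$, equation \eqref{eq:secular} gives
$\theta^2=O(n^{-3})$. Dividing it by $\theta^2$ and expanding, we obtain
\[
 \theta^{-2}=stR\Bigl(1+\frac{R^2\theta^2}3+\frac{2R^4\theta^4}{15}\Bigr)
 +s+O(1).
\]
Successive substitution yields $\theta^{-2}=stR+O(n^2)$, then
$\theta^{-2}=stR+R^2/3+O(n)$, and finally
\[
 \theta^{-2}=stR+\frac{R^2}3+s
 +\Bigl(\frac2{15}-\frac19\Bigr)\frac{R^3}{st}+O(1).
\]
This proves \eqref{eq:expansion}, because
$1/(1-\cos\theta)=2\theta^{-2}+O(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:all}}]
By Proposition~\ref{prop:shape}, every minimizer of $\gamma$ has the form
$L(s,t,\ell)$ with $s,t,\ell\sim n/3$. For such a graph put
$h:=s+t-2n/3$ and $\delta:=s-t$. Then $h,\delta=o(n)$,
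$4st=(2n/3+h)^2-\delta^2$ and $R=n/3-h-5/4$. Substitution in
\eqref{eq:expansion} gives, with an absolute constant $c_0$,
\begin{equation}\label{eq:final}
 \frac1{\gamma(L(s,t,\ell))}=\frac2{27}n^3-\frac{11}{54}n^2+c_0n
 -\frac n{648}\Phi+O\bigl(1+|h|^3+|\delta|^3\bigr),
\end{equation}
where
\[
 \Phi:=(18h+23)^2+108\,\delta^2.
\]
Comparison with $L_n$ shows first that a minimizer has $h,\delta=O(1)$.
As $\Phi$ is an integer, a minimizer must then minimize $\Phi$ when $n$ is
large.

Write $n=3k+\rho$ with $\rho\in\{0,1,2\}$, and $s+t=2k+j$. Then
$\Phi=(18j-12\rho+23)^2+108\delta^2$ and $\delta\equiv j\pmod2$. The
minimum is attained only in the following cases:
\[
 \begin{array}{c|c|c|c}
 \rho&j&|\delta|&\Phi\\\hline
 0&-1&1&133\\
 1&0&0&121\\
 2&0&0&1
 \end{array}
\]
For $\rho\in\{1,2\}$ this gives $s=t=k$. For $\rho=0$ it gives
$\{s,t\}=\{k,k-1\}$. The two choices have the same $st$ and $\ell$, and
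the left side of \eqref{eq:secular} is strictly larger for $s=k$. Its
least positive root is therefore strictly smaller for $s=k$. In every case
the unique minimizer of $\gamma$ is $L_n$, and \eqref{eq:final} gives the
stated value of $1/\gamma(L_n)$.

Finally, Theorem~\ref{thm:actt} shows that, for large $n$, every connected
graph of order $n$ has $1/(1-\lambda_2)<1/\gamma(L_n)$. Hence
$\tau_*(L_n)=1/\gamma(L_n)$, and every other admissible graph of order $n$
has a smaller absolute relaxation time.
\end{proof}

\end{document}
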